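\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Diameter-Ramsey triangles from two\\ arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite Euclidean set is called diameter-Ramsey if, for any number of colors, a monochromatic congruent copy of it can be forced inside a finite set of the same diameter. Mao proved that every non-degenerate triangle with all angles below $135^\circ$ has this property; by a theorem of Corsten and Frankl, the constant cannot be increased. We give a short proof of Mao's theorem. It replaces his binary-tree construction by two arithmetic progressions carrying the weights $1/\sqrt j$. Besides Ramsey's theorem, it uses only convexity and the divergence of the harmonic series.
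\end{abstract}

\section{Introduction}

The basic notion of Euclidean Ramsey theory is due to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS}. A finite set $P$ is \emph{Ramsey} if for each $r$ one can find a finite Euclidean set that contains a monochromatic congruent copy of $P$ however it is colored with $r$ colors. Frankl and R\"odl established this property for non-degenerate triangles \cite{FR86}, and then for non-degenerate simplices of every dimension \cite{FR90}.

Frankl, Pach, Reiher and R\"odl \cite{FPRR} asked what happens when the colored set may be no wider than $P$. Below, $\diam(P)$ denotes the largest distance between two points of $P$.

\begin{definition}[Diameter-Ramsey set]
A finite Euclidean set $P$ is \emph{diameter-Ramsey} if for each $r\ge2$ there is a finite Euclidean set $R$, with $\diam(R)=\diam(P)$, such that under any $r$-coloring of $R$ some color class contains a congruent copy of $P$.
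\end{definition}

They showed that acute and right triangles are diameter-Ramsey and that an angle above $150^\circ$ rules the property out. They left open whether any obtuse triangle has it. Corsten and Frankl \cite{CF} lowered $150^\circ$ to $135^\circ$, and Mao \cite{Mao} recently proved the matching positive result. The aim of this note is a simpler proof of that result.

\begin{theorem}[Mao]\label{thm:main}
Every non-degenerate triangle all of whose angles are smaller than $135^\circ$ is diameter-Ramsey.
\end{theorem}

As in \cite{Mao}, we apply Ramsey's theorem to vectors obtained by placing a fixed list of non-negative weights on a varying $k$-set of coordinates. Such weighted vectors go back to Frankl and R\"odl \cite{FR86} and to Matou\v{s}ek and R\"odl \cite{MR}. The use of non-negativity to control the diameter is taken from \cite{Mao}, as is the reduction to three $k$-sets with inner products $0,p,q$, where $p^2+q^2<1$.

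The difficulty lies in finding these three sets, and this is the step that we do differently. Mao obtains $p$ and $q$ exactly, from weights defined recursively on a binary tree, a parameter tuned by the intermediate value theorem, and a linear order designed for the purpose. We observe that inner products can always be lowered, so it is enough to exceed $p$ and $q$. For that, the weights $1/\sqrt j$ work for every triangle, and the three sets are two arithmetic progressions and the beginning of their union. We also obtain the inequality $p^2+q^2<1$ directly from the circumradius, without a case analysis.

The ingredients of the new step are classical. Lemma~\ref{lem:lower} is a form of the product argument of \cite{EGMRSS}, which was used for acute triangles in \cite{FPRR}. The two progressions are those of the Rayleigh--Beatty theorem \cite{Beatty}, and $1/\sqrt j$ is the standard test sequence for the inequalities of Hardy and Hilbert \cite{HLP}. The only result that the proof quotes is Ramsey's theorem.

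\section{Harmonic subset configurations}

Let $[n]=\{1,\ldots,n\}$, and let $(e_t)_{t\in\R}$ be an orthonormal family indexed by the real numbers. A \emph{weight vector} is a unit vector $\alpha=(\alpha_1,\ldots,\alpha_k)$ with non-negative entries. Given $\alpha$, we associate with each $k$-set $I=\{i_1<\cdots<i_k\}\subset\R$ the unit vector
\[
   x_I=\alpha_1e_{i_1}+\cdots+\alpha_ke_{i_k}.
\]
The inner product $\ip{x_I}{x_J}$ is non-negative, is zero if $I\cap J=\varnothing$, and does not change when one strictly increasing map is applied to both $I$ and $J$.

Call a pair $(p,q)$ \emph{realizable} if, for some $k$, there are a weight vector $\alpha$ and $k$-sets $A,B,C\subset\R$ with
\begin{equation}\label{eq:real}
   A\cap B=\varnothing,\qquad \ip{x_A}{x_C}=p,\qquad \ip{x_B}{x_C}=q.
\end{equation}

\begin{lemma}[Lowering]\label{lem:lower}
If $(p,q)$ is realizable, then so is every point of $[0,p]\times[0,q]$.
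\end{lemma}

\begin{proof}
Translating $A$, or $B$, or both, away from the other sets realizes the other three corners of the rectangle. It therefore suffices to show that the realizable pairs form a convex set.

Take two realizations $(\alpha;A,B,C)$ and $(\alpha';A',B',C')$, and translate the second so that it lies entirely to the right of the first. For $\lambda\in[0,1]$, use the concatenated weight vector $(\sqrt\lambda\,\alpha,\sqrt{1-\lambda}\,\alpha')$ and the sets $A\cup A'$, $B\cup B'$, $C\cup C'$. The first two sets are disjoint, and each inner product is $\lambda$ times its value in the first realization plus $1-\lambda$ times its value in the second.
\end{proof}

The next statement is that of \cite[Lemma 2.2]{Mao}, with a new proof.

\begin{lemma}[Two progressions]\label{lem:prog}
If $p,q\ge0$ and $p^2+q^2<1$, then $(p,q)$ is realizable.
\end{lemma}

\begin{proof}
Fix an irrational $\theta$ with $p^2<\theta<1-q^2$. For $k\ge1$ put $H=1+\frac12+\cdots+\frac1k$ and
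\[
   \alpha_j=\frac1{\sqrt{jH}},\qquad
   A=\Bigl\{\frac j\theta:j\in[k]\Bigr\},\qquad
   B=\Bigl\{\frac j{1-\theta}:j\in[k]\Bigr\},
\]
and let $C$ consist of the $k$ smallest elements of $A\cup B$. The sets $A$ and $B$ are disjoint because $\theta$ is irrational.

An interval $(0,y]$ contains at most $\theta y+(1-\theta)y=y$ elements of $A\cup B$. So for $j\le\theta k$, the $j$th element $j/\theta$ of $A$ is the $i$th element of $C$ for some $i\le j/\theta$. It contributes $\alpha_j\alpha_i\ge\sqrt\theta/(jH)$ to $\ip{x_A}{x_C}$. Hence
\begin{equation}\label{eq:est}
   \ip{x_A}{x_C}\ \ge\ \frac{\sqrt\theta}{H}\sum_{j\le\theta k}\frac1j
   \ \ge\ \frac{\sqrt\theta}{H}\Bigl(H-\frac1\theta\Bigr),
\end{equation}
since the sum omits at most $k$ terms of $H$, each smaller than $1/(\theta k)$.

As $k\to\infty$ we have $H\to\infty$, so the right side tends to $\sqrt\theta>p$. In the same way, $\ip{x_B}{x_C}$ has a lower bound tending to $\sqrt{1-\theta}>q$. For large $k$ the two inner products thus exceed $p$ and $q$, and Lemma~\ref{lem:lower} applies.
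\end{proof}

\section{The angle condition}

The hypothesis on the angles says that the triangle fits on a unit sphere with its longest side subtending a right angle at the center.

\begin{lemma}\label{lem:angle}
Let $T$ be a non-degenerate triangle of diameter $\sqrt2$ with all angles below $135^\circ$. Then its sides are $\sqrt2$, $\sqrt{2-2p}$ and $\sqrt{2-2q}$ for some $p,q\ge0$ with $p^2+q^2<1$.
\end{lemma}

\begin{proof}
The largest angle $\gamma$ lies in $[60^\circ,135^\circ)$, so the circumradius $\sqrt2/(2\sin\gamma)$ is less than $1$. Hence some point of $\R^3$ outside the plane of $T$ is at distance $1$ from all three vertices. With this point as origin, the vertices are linearly independent unit vectors $u,v,w$, which we label so that $\|u-v\|=\sqrt2$, that is, $u\perp v$.

Put $p=\ip uw$ and $q=\ip vw$. The other two sides are $\sqrt{2-2p}$ and $\sqrt{2-2q}$. Neither exceeds $\sqrt2$, so $p,q\ge0$. The projection $pu+qv$ of $w$ onto the span of $u$ and $v$ is strictly shorter than $w$, so $p^2+q^2<1$.
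\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scale the triangle $T$ to diameter $\sqrt2$. Take $p,q$ from Lemma~\ref{lem:angle}, and then $k,\alpha,A,B,C$ satisfying \eqref{eq:real} from Lemma~\ref{lem:prog}. Put $m=|A\cup B\cup C|$ and fix $r\ge2$. By Ramsey's theorem \cite{Ramsey}, there is an $n$ such that, whenever the $k$-subsets of $[n]$ are colored with $r$ colors, all $k$-subsets of some $m$-set $S\subseteq[n]$ receive one color. Let
\[
   R=\{x_I: I\subseteq[n],\ |I|=k\}\subset\R^n.
\]
We have $\|x_I-x_J\|^2=2-2\ip{x_I}{x_J}\le2$, with equality for disjoint $I$ and $J$. Since $n\ge m\ge 2k$, it follows that $\diam(R)=\sqrt2$.

Given an $r$-coloring of $R$, color each $I$ like $x_I$ and take $S$ as above. The increasing bijection from $A\cup B\cup C$ to $S$ preserves \eqref{eq:real}, so we may assume that $A,B,C\subseteq S$. Then $x_A,x_B,x_C$ have the same color, and their distances are $\sqrt2$, $\sqrt{2-2p}$ and $\sqrt{2-2q}$. They form a congruent copy of $T$.
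\end{proof}

\section{Consequences and the boundary case}

Corsten and Frankl \cite{CF} proved that a finite set of diameter $\sqrt2$ and circumradius greater than $1$ is not diameter-Ramsey. A triangle of diameter $\sqrt2$ with largest angle $\gamma$ has circumradius $\sqrt2/(2\sin\gamma)$, so we recover the classification in \cite{Mao}.

\begin{corollary}
A non-degenerate triangle with largest angle $\gamma\ne135^\circ$ is diameter-Ramsey if and only if $\gamma<135^\circ$.
\end{corollary}

Using more progressions gives the same threshold for a family of simplices in every dimension. The case $d=2$ below is Theorem~\ref{thm:main}.

\begin{proposition}
Let $d\ge2$, and let $\Delta$ be a non-degenerate $d$-simplex of diameter $\sqrt2$ with a facet whose edges all have length $\sqrt2$. If the circumradius of $\Delta$ is less than $1$, then $\Delta$ is diameter-Ramsey.
\end{proposition}

\begin{proof}
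As in Lemma~\ref{lem:angle}, place the vertices as linearly independent unit vectors $u_1,\ldots,u_d,w$ with $u_1,\ldots,u_d$ orthonormal. The numbers $p_i=\ip{u_i}{w}$ are non-negative, and $\sum p_i^2<1$. Choose $\theta_i>p_i^2$ with sum $1$ and pairwise irrational ratios. The sets $A_i=\{j/\theta_i:j\in[k]\}$ are pairwise disjoint, and their union has at most $y$ elements in $(0,y]$. If $C$ consists of the $k$ smallest elements of this union, then \eqref{eq:est} holds for each $A_i$ with $\theta_i$ in place of $\theta$. So $\ip{x_{A_i}}{x_C}>p_i$ for all $i$ once $k$ is large.

Translating some of the $A_i$ away from all other sets makes their inner products with $x_C$ zero, and concatenation gives convex combinations, as in Lemma~\ref{lem:lower}. We thus obtain a weight vector, pairwise disjoint sets $A_i$ and a set $C$ with $\ip{x_{A_i}}{x_C}=p_i$ for all $i$. The vectors $x_{A_1},\ldots,x_{A_d},x_C$ form a copy of $\Delta$, and the argument of Section~4, with $m=|A_1\cup\cdots\cup A_d\cup C|$, makes such a copy monochromatic.
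\end{proof}

\begin{remark}[Boundary case]
At $\gamma=135^\circ$ one has $p^2+q^2=1$, which leaves no room to choose $\theta$. This case lies outside Theorem~\ref{thm:main}, and we do not decide it.
\end{remark}

\end{document}
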